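\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{Result}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bSigma}{{\bm{\Sigma}}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Lorentzian fans by counting positive squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ross, and independently Br\"and\'en and Leake, showed that a quasiprojective tropical fan is Lorentzian exactly when it is unpinched and its two-dimensional stars are Lorentzian. We derive this theorem from one polynomial identity, by counting the positive squares on its two sides. The count replaces both the Bochner inequality and the Perron--Frobenius theorem of earlier proofs, and it also applies to fans that are not Lorentzian.
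\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the local-to-global principle behind the Alexandrov--Fenchel inequalities for tropical fans. Strictly convex divisors $D_3,\dots,D_d$ on a tropical $d$-fan $\bSigma=(\Sigma,\omega)$ determine a quadratic form
\[
Q(D)=\deg_\bSigma(D^2D_3\cdots D_d)
\]
on the space of divisors, and those inequalities hold when $Q$ has exactly one positive eigenvalue. Ross \cite{Ross} calls a fan carrying a strictly convex divisor \textbf{Lorentzian} if all such forms, on the fan and on each of its stars, have this property. His main theorem is the following criterion.

\begin{Result}[Theorem~\ref{thm:main}]
Let $\bSigma$ be a tropical $d$-fan that carries a strictly convex divisor. Then $\bSigma$ is Lorentzian exactly when both of the following hold:
\begin{enumerate}
\item[(A)] each star of dimension at least two stays connected when the origin is removed;
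\item[(B)] each star of dimension two is Lorentzian.
\end{enumerate}
\end{Result}

The difficulty lies in passing from the stars of the rays to the whole fan. The shortest earlier arguments that we know do this in four steps. They apply a reverse Cauchy--Schwarz inequality on each star, sum the results into a Bochner inequality $B^2\succeq B$ for a normalized matrix $B$ of $Q$, deduce that $B$ has no eigenvalue in $(0,1)$, and use the Perron--Frobenius theorem to show that $1$ is the largest eigenvalue and is simple.

We replace these steps by a count. Suppose that $\Sigma$ has $n$ rays, and let $Q_1,\dots,Q_n$ be the forms coming from their stars. Expanding a square gives an identity
\[
Q(D)+\sum_{i<j}w_{ij}(t_i-t_j)^2=Q_1(Y_1)+\dots+Q_n(Y_n),
\]
where $t_1,\dots,t_n$ are new real variables, each $Y_i$ is linear in $(D,t)$, and $w_{ij}$ is positive if rays $i$ and $j$ span a cone of $\Sigma$ and zero otherwise. By induction, the right side has at most $n$ positive squares. By connectedness, the sum on the left already accounts for $n-1$. This leaves at most one for $Q$.

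Apart from the definitions, the proof uses only Sylvester's law of inertia. It also gives more than the theorem. Write $p$ for the number of positive eigenvalues of a form and $c$ for the number of components of $|\Sigma|\setminus\{0\}$. For $d\geq 3$, and without assuming (A) or (B), we obtain (Proposition~\ref{prop:count})
\[
c\;\leq\; p(Q)\;\leq\; c+\sum_{i=1}^n\big(p(Q_i)-1\big).
\]

\subsection*{Contents}

Section~\ref{sec:setup} fixes notation and verifies the standard facts about mixed degrees that we use. Section~\ref{sec:lorentzian} recalls the law of inertia and the definition of Lorentzian fans. The new argument is in Section~\ref{sec:proof}, which ends by relating it to the Bochner method.

\subsection*{Related work}

The theorem is \cite[Theorem~4.1]{Ross}, where it is deduced from \cite[Proposition~2.4]{BL1}. Br\"and\'en and Leake proved it independently, in the wider setting of hereditary polynomials \cite{BL2}. The four-step argument comes from the proofs of the Alexandrov--Fenchel inequality by Shenfeld and van Handel \cite{SvH} and by Cordero-Erausquin, Klartag, M\'erigot, and Santambrogio \cite{CKMS}; see \cite{ChanPak,Katz} for expositions. Its counterpart for weighted simplicial complexes is Oppenheim's trickle-down theorem \cite{Oppenheim}, whose recent streamlined proof by Chen and Liu \cite{ChenLiu} also rests on a Bochner inequality.

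Several of our ingredients are old. The induction, which writes a strictly convex divisor as a positive combination of rays and passes to their stars, goes back to Aleksandrov \cite{Aleksandrov} and is standard in combinatorial Hodge theory \cite{McMullen,AHK}. It corresponds to the case $t=0$ of our identity. The identity itself is a variant of Lagrange's, and the sum on its left side is the usual form of a graph Laplacian. Lew's interlacing approach to Garland's method \cite{Lew} likewise compares a global form with a direct sum of local ones. Our contribution is to adjoin the Laplacian to $Q$ as a direct summand, in variables of its own, so that the induction step becomes a dimension count. We have not seen this argument elsewhere.

\section{Mixed degrees on tropical fans}\label{sec:setup}

Nothing in this section is new. The conventions are those of \cite[Section~2]{Ross}; in particular, fans need not be rational.

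\subsection{Fans and Chow rings}

Let $\Sigma$ be a simplicial fan of pure dimension $d$ in a finite-dimensional real vector space $V$, marked by a nonzero vector $u_\rho$ on each ray $\rho$. Write $\Sigma(k)$ for its set of $k$-dimensional cones, $|\Sigma|$ for its support, and $V_\tau$ for the span of a cone $\tau$. We write $\sigma\gtrdot\tau$ if $\tau$ is a facet of $\sigma\in\Sigma$, and then $\sigma\setminus\tau$ is the ray of $\sigma$ that is not in $\tau$. A \textbf{tropical $d$-fan} $\bSigma$ is such a marked fan together with a weight $\omega:\Sigma(d)\to\R_{>0}$ that is balanced:
\[
\sum_{\sigma\gtrdot\tau}\omega(\sigma)u_{\sigma\setminus\tau}\in V_\tau\qquad\text{for all }\tau\in\Sigma(d-1).
\]

The \textbf{Chow ring} $A^\bullet(\Sigma)$ is the commutative graded $\R$-algebra with a generator $X_\rho$ of degree one for each ray and two kinds of relations. A product of generators is zero if its rays lie in no common cone, and $\sum_\rho\ell(u_\rho)X_\rho=0$ for each linear function $\ell$ on $V$. Let $X_\tau$ be the product of the $X_\rho$ over the rays of $\tau$. Mixed degrees are defined by the \textbf{degree map}, the linear map
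\[
\deg_\bSigma:A^d(\Sigma)\to\R\qquad\text{with}\qquad \deg_\bSigma(X_\sigma)=\omega(\sigma)\;\text{ for all }\sigma\in\Sigma(d).
\]
Balancing is exactly the condition under which this definition makes sense; see \cite[Proposition~5.6]{AHK} and \cite[Section~2.3]{Ross}.

\subsection{Divisors}

A \textbf{divisor} is a function $\phi$ on $|\Sigma|$ that is linear on each cone, taken modulo linear functions on $V$. The map $\phi\mapsto\sum_\rho\phi(u_\rho)X_\rho$ identifies the space $D(\Sigma)$ of divisors with $A^1(\Sigma)$. Given a divisor $D$ and a cone $\pi$, we may subtract a linear function to get a representative $\phi$ that vanishes on $\pi$. The first kind of relation then gives
\begin{equation}\label{eq:multiply}
X_\pi D=\sum_{\sigma\gtrdot\pi}\phi(u_{\sigma\setminus\pi})X_\sigma.
\end{equation}
The divisor $D$ is \textbf{strictly convex} if, for every $\pi\in\Sigma$, this representative can be chosen with $\phi(u_{\sigma\setminus\pi})>0$ for all $\sigma\gtrdot\pi$. Such divisors form the set $K(\Sigma)$, and $\Sigma$ is \textbf{quasiprojective} if $K(\Sigma)$ is nonempty. The case $\pi=\{0\}$ shows that every strictly convex divisor can be written as $\sum_\rho a_\rho X_\rho$ with all $a_\rho>0$.

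\subsection{Stars}

Fix $\tau\in\Sigma$, and let a bar denote the image in $V/V_\tau$. The \textbf{star} $\Sigma^\tau$ is the simplicial fan of pure dimension $d^\tau=d-\dim\tau$ that has one cone $\overline\pi$ for each cone $\pi\supseteq\tau$ of $\Sigma$. Mark its rays by the vectors $\overline u_{\sigma\setminus\tau}$ for $\sigma\gtrdot\tau$, and give each maximal cone $\overline\sigma$ the weight $\omega(\sigma)$. Balancing passes to the quotient, so this is a tropical fan $\bSigma^\tau$. By construction, $\bSigma^{\{0\}}=\bSigma$ and
\begin{equation}\label{eq:stars}
(\bSigma^\tau)^{\overline\pi}=\bSigma^\pi\qquad\text{for all }\pi\supseteq\tau.
\end{equation}
If $\phi$ represents $D$ and vanishes on $\tau$, then its restrictions to the cones containing $\tau$ descend to a function $\overline\phi$ on $|\Sigma^\tau|$. Another choice of $\phi$ changes $\overline\phi$ by a linear function, so we get a linear map $D(\Sigma)\to D(\Sigma^\tau)$, written $D\mapsto\overline D$.

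\begin{lemma}\label{lem:basic}
Let $\tau\subseteq\pi$ be cones of a tropical $d$-fan $\bSigma$, with $\dim\pi=d-k$.
\begin{enumerate}
\item[(i)] If $D\in K(\Sigma)$, then $\overline D\in K(\Sigma^\tau)$.
\item[(ii)] If $D_1,\dots,D_k\in K(\Sigma)$, then $\deg_\bSigma(X_\pi D_1\cdots D_k)>0$.
\item[(iii)] If $D_1,\dots,D_k\in D(\Sigma)$, then $\deg_\bSigma(X_\pi D_1\cdots D_k)=\deg_{\bSigma^\tau}(X_{\overline\pi}\,\overline D_1\cdots\overline D_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A representative $\phi$ of $D$ that vanishes on $\pi$ gives a representative $\overline\phi$ of $\overline D$ that vanishes on $\overline\pi$. With these choices, \eqref{eq:multiply} expands $X_\pi D$ and $X_{\overline\pi}\overline D$ with the same coefficients. Letting $\pi$ vary proves (i).

For $k=0$, each degree in (ii) and (iii) equals $\omega(\pi)>0$. For $k>0$, expand $X_\pi D_k$ by \eqref{eq:multiply} and use induction on $k$. In (ii), the coefficients can be taken positive, and the sum is nonempty because $\Sigma$ is pure. In (iii), the two sides expand with the same coefficients.
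\end{proof}

\section{Positive squares and Lorentzian fans}\label{sec:lorentzian}

For a quadratic form $Q$ on a finite-dimensional real vector space, let $p(Q)$ be the largest dimension of a subspace on which $Q$ is positive definite. Sylvester's law of inertia says that $p(Q)$ is the number of positive squares in any diagonalization of $Q$, and hence the number of positive eigenvalues of any symmetric matrix for $Q$. For a linear map $f$ and a second form $Q'$, we have
\begin{equation}\label{eq:inertia}
p(Q\circ f)\leq p(Q)\qquad\text{and}\qquad p(Q\oplus Q')=p(Q)+p(Q').
\end{equation}
Indeed, $f$ maps a subspace on which $Q\circ f$ is positive definite injectively onto one on which $Q$ is, and a direct sum can be diagonalized one summand at a time.

\begin{definition}[{\cite[Definition~3.1]{Ross}}]\label{def:lorentzian}
A quasiprojective tropical fan $\bSigma$ is \textbf{Lorentzian} if the form
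\[
D\longmapsto\deg_{\bSigma^\tau}(D^2D_3\cdots D_{d^\tau})
\]
on $D(\Sigma^\tau)$ has $p=1$ whenever $\tau\in\Sigma$, $d^\tau\geq 2$, and $D_3,\dots,D_{d^\tau}\in K(\Sigma^\tau)$.
\end{definition}

\section{A counting proof of the two-dimensional characterization}\label{sec:proof}

Here is the precise statement. In Ross's terminology, (A) says that $\Sigma$ is \textbf{unpinched}.

\begin{theorem}[Ross; Br\"and\'en--Leake]\label{thm:main}
For a quasiprojective tropical $d$-fan $\bSigma$ to be Lorentzian, it is necessary and sufficient that
\begin{enumerate}
\item[\textnormal{(A)}] $|\Sigma^\tau|\setminus\{0\}$ is connected whenever $d^\tau\geq 2$, and
\item[\textnormal{(B)}] $\bSigma^\tau$ is Lorentzian whenever $d^\tau=2$.
\end{enumerate}
\end{theorem}

We prepare for the proof with the identity and the count.

\begin{lemma}\label{lem:identity}
Let $D,E_1,\dots,E_n$ be elements of a commutative $\R$-algebra, and let $t\in\R^n$. Put $L=\sum_iE_i$ and $T=\sum_it_iE_i$. Then
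\[
D^2L+\sum_{i<j}(t_i-t_j)^2E_iE_jL=\sum_iE_i\,(D+T-t_iL)^2.
\]
\end{lemma}

\begin{proof}
With $S=\sum_it_i^2E_i$, the right side is
\[
L(D+T)^2-2LT(D+T)+L^2S=L(D^2+LS-T^2),
\]
and $LS-T^2=\sum_{i,j}(t_i^2-t_it_j)E_iE_j=\sum_{i<j}(t_i-t_j)^2E_iE_j$.
\end{proof}

Let $G$ be the graph with vertex set $\Sigma(1)$ and edge set $\Sigma(2)$. The support $|\Sigma|$ is the cone over a simplicial complex with $1$-skeleton $G$, so $G$ and $|\Sigma|\setminus\{0\}$ have the same number of components.

\begin{proposition}\label{prop:count}
Let $\bSigma$ be a quasiprojective tropical $d$-fan with $d\geq 2$, and let $c$ be the number of components of $G$. Fix $D_3,\dots,D_d\in K(\Sigma)$, and put $Q(D)=\deg_\bSigma(D^2D_3\cdots D_d)$.
\begin{enumerate}
\item[(a)] We have $p(Q)\geq c$.
\item[(b)] If $d\geq 3$ and $Q^\rho$ is the form $F\mapsto\deg_{\bSigma^\rho}(F^2\,\overline D_4\cdots\overline D_d)$ on $D(\Sigma^\rho)$, then
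\[
p(Q)\leq c+\sum_{\rho\in\Sigma(1)}\big(p(Q^\rho)-1\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=D_3$ if $d\geq 3$, and let $L$ be any element of $K(\Sigma)$ if $d=2$. Number the rays $\rho_1,\dots,\rho_n$, and write $L=\sum_iE_i$ with $E_i=a_iX_{\rho_i}$ and $a_i>0$.

(a) Let $L_k$ be the sum of the $E_i$ over the $k$th component of $G$. Then $L_kL_l=0$ for $k\neq l$, so $L_k^2=L_kL$ and
\[
Q(s_1L_1+\dots+s_cL_c)=\sum_{k=1}^c s_k^2\,\deg_\bSigma(L_kLD_3\cdots D_d).
\]
By Lemma~\ref{lem:basic}(ii), this is positive definite in $s\in\R^c$. Hence $p(Q)\geq c$.

(b) Define quadratic forms on $D(\Sigma)$ and on $\R^n$ by
\[
Q_i(D)=\deg_\bSigma(E_iD^2D_4\cdots D_d)\qquad\text{and}\qquad\cE(t)=\sum_{i<j}w_{ij}(t_i-t_j)^2,
\]
where $w_{ij}=\deg_\bSigma(E_iE_jD_3\cdots D_d)$. Lemma~\ref{lem:basic}(iii) with $\tau=\pi=\rho_i$ gives $Q_i(D)=a_iQ^{\rho_i}(\overline D)$, so $p(Q_i)\leq p(Q^{\rho_i})$. The number $w_{ij}$ is positive if $\rho_i$ and $\rho_j$ are adjacent in $G$, by Lemma~\ref{lem:basic}(ii), and is zero otherwise. Thus $\cE$ is nonnegative and vanishes exactly when $t$ is constant on each component, so $p(\cE)=n-c$.

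Multiply the identity of Lemma~\ref{lem:identity} by $D_4\cdots D_d$ and take degrees:
\begin{equation}\label{eq:key}
Q(D)+\cE(t)=\sum_{i=1}^nQ_i(D+T-t_iL)\qquad\text{for all }(D,t)\in D(\Sigma)\oplus\R^n.
\end{equation}
Each $D+T-t_iL$ is linear in $(D,t)$, so \eqref{eq:key} expresses $Q\oplus\cE$ as the composite of $Q_1\oplus\dots\oplus Q_n$ with a linear map. By \eqref{eq:inertia},
\[
p(Q)+(n-c)\leq\sum_{i=1}^np(Q_i)\leq\sum_{i=1}^np(Q^{\rho_i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All stars of $\bSigma$ are quasiprojective, by Lemma~\ref{lem:basic}(i). If $\bSigma$ is Lorentzian, then (B) follows from \eqref{eq:stars}, and (A) follows by applying Proposition~\ref{prop:count}(a) to each $\bSigma^\tau$ with $d^\tau\geq 2$.

For sufficiency, assume (A) and (B) and use induction on $d$. There is nothing to check for $d\leq 1$, and the case $d=2$ is (B). Let $d\geq 3$. By \eqref{eq:stars}, the star of each ray satisfies (A) and (B), so it is Lorentzian. Since every nonzero cone contains a ray, this verifies Definition~\ref{def:lorentzian} for all $\tau\neq\{0\}$. For $\tau=\{0\}$, take any $D_3,\dots,D_d\in K(\Sigma)$ and apply Proposition~\ref{prop:count}. Here $c=1$ by (A), and $p(Q^\rho)=1$ for every ray $\rho$, because $\bSigma^\rho$ is Lorentzian and $\overline D_4,\dots,\overline D_d\in K(\Sigma^\rho)$. Therefore $1\leq p(Q)\leq 1$.
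\end{proof}

\begin{example}
Take the complete fan in $\R^3$ with four rays, marked by $e_1,e_2,e_3$, and $-e_1-e_2-e_3$, and with all weights equal to $1$. Every $X_\rho$ equals one class $H$, and $\deg_\bSigma(H^3)=1$. With $E_i=H$, $L=4H$, and $D=xH$, equation \eqref{eq:key} reads
\[
4x^2+4\sum_{i<j}(t_i-t_j)^2=\sum_{i=1}^4(x+t_1+t_2+t_3+t_4-4t_i)^2.
\]
The four stars supply four positive squares. The graph uses three of them and $Q$ uses one.
\end{example}

\subsection{Comparison with the Bochner method}

Although the proof is complete, it is useful to locate the earlier argument inside \eqref{eq:key}. Suppose that every $p(Q_i)$ equals $1$, write $Q(\cdot,\cdot)$ for the bilinear form of $Q$, and put $m_i=Q_i(L)>0$. For a divisor $F=\sum_if_iE_i$, set $(Bf)_i=Q(F,E_i)/m_i$. Choose $t=Bf$ and $D=F-T$. The $i$th term on the right of \eqref{eq:key} becomes $Q_i(F)-m_it_i^2$, which is nonpositive by the reverse Cauchy--Schwarz inequality for $Q_i$. Summing gives
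\[
\langle f,Bf\rangle\leq\langle Bf,Bf\rangle,\qquad\text{where }\langle f,g\rangle=\sum_im_if_ig_i.
\]
This is the Bochner inequality of \cite{SvH,CKMS,BL1}, and $\cE(t)=\langle t,t-Bt\rangle$ is the associated Dirichlet form.

In these terms, the earlier proofs use one value of $t$ for each divisor, and then recover the signature of $Q$ by studying the spectrum of $B$. When $t$ is left free, the bound on $p(Q)$ can be read directly from the identity. This is why the proof above needs no local inequality, no operator $B$ or weighted inner product, and no eigenvector.

\end{document}
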